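\documentclass[aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{How parameter mismatch drives coupled metronomes towards anti-phase: the locking law, a critical amplitude and a global transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments and simulations indicate that a mismatch in damping or frequency can move two metronomes on a common base from in-phase towards anti-phase motion. We prove that this happens on a frictionless base, by two different mechanisms. For swings of finite amplitude we obtain the law that relates phase lag to mismatch, and decide the stability of the locked states. Under a damping mismatch, stable lags beyond $90^\circ$ exist exactly when the amplitude exceeds a critical value $A_c\approx64.8^\circ$, which is independent of the escapement. The largest stable lag tends to $180^\circ$ as the amplitude does. For small swings we show that an explicit damping mismatch stabilizes an anti-phase state which is unstable for identical metronomes. With a strong escapement acting near the vertical, this mismatch takes the pair from in-phase synchronization for almost all initial conditions to anti-phase synchronization for almost all initial conditions. The results assume weak coupling and dissipation. The local ones allow any ratio between the two.
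\end{abstract}

\maketitle

\section{Introduction}

Self sustained oscillators that share a support often settle into a common rhythm. The clocks observed by Huygens did so in anti-phase \cite{Bennett}, while metronomes on a light rolling board usually do so in phase \cite{Pantaleone}. Friction on the board is one known way of favouring anti-phase motion \cite{Wu,GNS}.

Chakrabarty {\it et al.} \cite{Source} proposed another, namely a mismatch between the metronomes. In their experiment, braking or detuning one metronome turned an in-phase pair into an anti-phase pair. In their simulations of a frictionless base, for one set of parameters, the lag grew with the frequency mismatch to about $140^\circ$. Locking was lost at about $2.3\%$ mismatch in frequency, or $26\%$ in damping. They gave no derivation of these findings. Yang {\it et al.} \cite{Yang} later found, by experiment and simulation, that detuning enlarges the basin of the anti-phase state. Their model has a damped base, on which that state is already stable without mismatch.

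The perturbation theories of Refs.~\cite{Pantaleone,Jovanovic,GNS,Kato} expand in the swing angle and keep one harmonic of the motion. Goldsztein {\it et al.} \cite{Coulomb} derived equations of this kind for non-identical metronomes, studied them numerically, and left their bifurcations open. Buescu and Oliveira \cite{Buescu} recently proved locking for distinct planar oscillators that exchange sufficiently weak impulses. We know of no work that accounts for the large lags of Ref.~\cite{Source}, or proves that mismatch can reverse the outcome for almost all initial conditions.

This paper supplies both, for the model of Ref.~\cite{Source}. We first keep the full pendulum nonlinearity and find the locked states and their stability (Theorem~\ref{t1}). Above a sharp critical amplitude, the higher harmonics create stable states on the anti-phase side (Theorem~\ref{t2}). We then treat small swings and prove a global transition from in-phase to anti-phase motion, caused by damping mismatch alone (Theorem~\ref{t3}).

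The methods are classical. Energy balance was applied to clocks in Ref.~\cite{Energy}, and our return map is of the kind used in the small parameter and subharmonic Melnikov methods \cite{Blekhman,GH}.

Section~\ref{model} describes the model. Sections~\ref{large} and \ref{small} treat finite and small swings, and Sec.~\ref{concl} summarizes the results and their limits. The Appendix proves Theorem~\ref{t2}.

\section{Mathematical Model}
\label{model}

Following Refs.~\cite{Pantaleone,Source}, we eliminate the base by momentum conservation and write, for $j=1,2$,
\begin{multline}
\ddot\theta_j+\omega_j^2\sin\theta_j+\mu_j\theta_j^2\dot\theta_j-f(\theta_j,\dot\theta_j)\\
=\beta\cos\theta_j\,\frac{d^2}{dt^2}(\sin\theta_1+\sin\theta_2).
\label{eom}
\end{multline}
Here $\beta>0$ is the coupling and $\mu_j>0$ the internal damping. The escapement pushes along the motion during each outward swing:
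\begin{equation}
f(\theta,v)=\begin{cases}w(|\theta|)\,v,&\theta v>0,\\0,&\text{otherwise.}\end{cases}
\end{equation}
The window $w\ge0$ is a nonzero smooth function supported in $(0,\theta_+]$. Reference~\cite{Source} uses a rectangular window, whose edges we round by an arbitrarily small amount. The equations are then smooth at amplitudes above $\theta_+$, which are the only ones we consider.

A free pendulum of amplitude $A_j\in(0,\pi)$ has energy $E_j=\omega_j^2(1-\cos A_j)$. Let $K_j$ and $\tilde K_j$ be the complete elliptic integrals of the first kind with moduli $\sin(A_j/2)$ and $\cos(A_j/2)$. The Fourier series of the Jacobi function cn \cite{DLMF} gives
\begin{gather}
\theta_j=\sum_{n\ \rm odd}\frac4n\sech(n\tau_j)\sin n\phi_j,\label{series}\\
\dot\phi_j=\Omega_j=\frac{\pi\omega_j}{2K_j},\qquad \tau_j=\frac{\pi\tilde K_j}{2K_j}.\nonumber
\end{gather}
All sums over $n$ run over positive odd integers. Both $\Omega_j$ and $\tau_j$ decrease with amplitude. The latter runs from $\infty$ to $0$, and equals $\pi/2$ at $A_j=\pi/2$.

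We use $(E_j,\phi_j)$ as coordinates and call $\psi=\phi_2-\phi_1$ the lag. A {\it locked state} is a periodic solution in which each pendulum makes one oscillation per period. Stable means orbitally asymptotically stable.

\section{Results for Finite Swings}
\label{large}

Put
\[
\mu_j\theta^2v-f(\theta,v)=\epsilon F_j(\theta,v),\qquad\beta=\epsilon b,
\]
where $\epsilon$ is small and $b>0$ is arbitrary. The mismatch need not be small, and Theorem~\ref{t1} holds for any smooth forces $F_j$. Along the free orbits define
\[
W_j=-\oint F_j\,d\theta,\quad \alpha_j=-\frac{dW_j}{dE_j},\quad s_j=-\frac{d\ln\Omega_j}{dE_j}>0 .
\]
Thus $\epsilon W_j$ is the net work done on pendulum $j$ per cycle by its own mechanism.

Suppose that $\Omega_1=\Omega_2=\omega$. On the free orbits $\sin\theta_j=-\ddot\theta_j/\omega_j^2$, so Eq.~(\ref{series}) gives
\[
\sin\theta_j=\frac{4\omega^2}{\omega_j^2}\sum_n n\sech(n\tau_j)\sin n\phi_j .
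\]
The base carries energy $\beta Q$ per cycle from metronome 1 to metronome 2. By orthogonality of the harmonics,
\begin{align}
Q(\psi)&=-\int_0^{2\pi/\omega}\frac{d\sin\theta_1}{dt}\,\frac{d^2\sin\theta_2}{dt^2}\,dt\nonumber\\
&=\frac{16\pi\omega^6}{\omega_1^2\omega_2^2}\sum_n\frac{n^5\sin n\psi}{\cosh n\tau_1\cosh n\tau_2}.
\label{Q}
\end{align}
The factor $n^5$ makes the harmonics important even when the swing looks sinusoidal. We write $Q'=\partial Q/\partial\psi$.

\begin{theorem}\label{t1}
Let $(E_1,E_2,\psi)$ solve
\begin{equation}
\Omega_1=\Omega_2,\qquad W_1=bQ(\psi)=-W_2,
\label{lock}
\end{equation}
with $Q'(\psi)\neq0$ and
\begin{equation}
s_1\alpha_2+s_2\alpha_1>0,\qquad s_1\alpha_1+s_2\alpha_2>0.
\label{relax}
\end{equation}
For small $\epsilon>0$ there is a locally unique locked state whose energies and lag are within $O(\epsilon)$ of these values. It is stable if $Q'(\psi)>0$ and unstable if $Q'(\psi)<0$. Conversely, locked states whose amplitudes stay in a compact subset of $(\theta_+,\pi)$ can accumulate, as $\epsilon\to0$, only at solutions of Eq.~(\ref{lock}).
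\end{theorem}

\begin{proof}
For small $\epsilon$, Eq.~(\ref{eom}) can be solved for the accelerations. The return map $M$ to the section $\phi_1=0$ is smooth, also in $\epsilon$, and has the form
\begin{align*}
E_j&\mapsto E_j+\epsilon X_j(E_1,E_2,\psi)+O(\epsilon^2),\\
\psi&\mapsto\psi+2\pi\nu+O(\epsilon),\qquad\nu=\Omega_2/\Omega_1-1 .
\end{align*}
Here $X_j$ is the first order work, integrated along the free motion. On the surface $\nu=0$ the self-coupling term integrates to zero, and
\[
X_1=W_1-bQ,\qquad X_2=W_2+bQ .
\]
Locked states are the fixed points of $M$, with $\psi$ taken as a real variable. They satisfy $X_1,X_2,\nu=O(\epsilon)$, which proves the converse statement.

At a solution of Eq.~(\ref{lock}), $\nabla\nu=(s_1,-s_2,0)$. Since $X_1+X_2=W_1+W_2$ on $\nu=0$, its gradient is $(-\alpha_1,-\alpha_2,0)$ plus a multiple of $\nabla\nu$. Row operations then give
\[
\det\frac{\partial(X_1,X_2,2\pi\nu)}{\partial(E_1,E_2,\psi)}=-\sigma\tilde\alpha,
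\]
where
\[
\sigma=2\pi b(s_1+s_2)Q',\qquad\tilde\alpha=\frac{s_1\alpha_2+s_2\alpha_1}{s_1+s_2}>0 .
\]
The implicit function theorem yields the locked state.

Let $N=DM-1$ at this fixed point. Its trace is $O(\epsilon)$. Its principal $2\times2$ minors sum to $\epsilon\sigma+O(\epsilon^2)$, and $\det N=-\epsilon^2\sigma\tilde\alpha+O(\epsilon^3)$. Rescaling the characteristic equation by $\epsilon$ and by $\sqrt\epsilon$ gives the eigenvalues
\[
\lambda_0=-\epsilon\tilde\alpha+O(\epsilon^2),\qquad\lambda_\pm=\pm\sqrt{-\epsilon\sigma}+O(\epsilon).
\]
If $\sigma<0$, the multiplier $1+\lambda_+$ exceeds one.

If $\sigma>0$, the $\lambda_\pm$ are complex conjugates, and we obtain the modulus of their multipliers from Liouville's formula. Apart from the forces $\epsilon F_j$, Eq.~(\ref{eom}) has the Lagrangian
\[
\sum_j\Big(\frac{\dot\theta_j^2}{2}+\omega_j^2\cos\theta_j\Big)-\frac\beta2\Big(\sum_j\dot\theta_j\cos\theta_j\Big)^2 .
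\]
In canonical variables the divergence of the flow is therefore $-\epsilon\sum_j\partial_vF_j+O(\epsilon^2)$. By Green's theorem, $-W_j$ is the integral of $\partial_vF_j$ over the region inside the free orbit. Differentiating in $E_j$ gives $\oint\partial_vF_j\,dt=\alpha_j$. Hence $\det DM=1-\epsilon(\alpha_1+\alpha_2)+O(\epsilon^2)$, and
\[
|1+\lambda_\pm|^2=\frac{\det DM}{1+\lambda_0}=1-\epsilon\,\frac{s_1\alpha_1+s_2\alpha_2}{s_1+s_2}+O(\epsilon^2).
\]
All three multipliers lie inside the unit circle.
\end{proof}

The stable lags are thus the rising parts of $Q$, whatever the escapement. Since $Q(-\psi)=-Q(\psi)$ and $Q(\pi-\psi)=Q(\psi)$, it suffices to consider $0\le\psi\le\pi$. For equal amplitudes $A_1=A_2=A$, let $\psi_{\max}(A)$ be the supremum of the lags in this interval with $Q'>0$.

\begin{theorem}\label{t2}
The equation
\begin{equation}
\sum_n(-1)^{(n-1)/2}\,n^7\sech^2n\tau=0
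\label{Ac}
\end{equation}
has exactly one root with $0<A\le\pi/2$, namely $A_c\approx64.8^\circ$. For equal amplitudes:

(i) If $A\le A_c$, then $Q'>0$ on $[0,\pi/2)$ and $Q'<0$ on $(\pi/2,\pi]$.

(ii) If $A_c<A\le\pi/2$, there is $\psi_*\in(0,\pi/2)$ such that $Q'>0$ exactly on $[0,\psi_*)\cup(\pi/2,\pi-\psi_*)$. The two maxima of $Q$ are equal, and $Q(\pi/2)>0$.

(iii) For every $A\in(A_c,\pi)$ we have $\psi_{\max}>\pi/2$. Moreover $\psi_{\max}\to\pi$ as $A\to\pi$.

Parts (i) and (ii) also hold for unequal amplitudes that both lie in the stated range.
\end{theorem}

The proof is in the Appendix. For $A=70^\circ$, $80^\circ$ and $90^\circ$, Eq.~(\ref{Q}) gives $\psi_{\max}\approx118^\circ$, $133^\circ$ and $140^\circ$. Keeping only the first harmonic would give $90^\circ$ in every case.

We now apply these theorems to the two kinds of mismatch. For $\omega_j=1$ the energy supplied per cycle is $G$ and the energy dissipated is $\mu_jD$, where
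\[
G=2\int w(\theta)\,v\,d\theta,\qquad D=4\int_0^A\theta^2v\,d\theta,
\]
with $v=\sqrt{2(E-P)}$ and $P=1-\cos\theta$. In general $\epsilon W_j=\omega_j(G-\mu_jD)$, evaluated at $A_j$.

We work in the range $P(\theta_+)<3E/4$, where the swing clears the window by a margin. There $G/D$ has a negative derivative. Indeed,
\[
\frac{d\ln G}{d\ln E}\le\frac{E}{2[E-P(\theta_+)]}<2,
\]
while
\[
D=4\sqrt2\,E^2\int_0^1m(Ey)\sqrt{y(1-y)}\,dy
\]
with $m(P)=\theta^2/(\sqrt P\sin\theta)$ increasing, so that $d\ln D/d\ln E\ge2$.

{\it Damping mismatch.} Let $\omega_1=\omega_2=1$. Equation~(\ref{lock}) forces equal amplitudes and becomes
\begin{equation}
\frac{G(A)}{D(A)}=\frac{\mu_1+\mu_2}{2},\qquad
\frac{\mu_2-\mu_1}{\mu_2+\mu_1}=\frac{\beta\,Q(\psi)}{G(A)} .
\label{damp}
\end{equation}
The first equation has at most one root in the range above. At that root $s_1=s_2$ and $\alpha_1+\alpha_2>0$, so condition (\ref{relax}) holds. The second equation gives the lag, and its maximum over $\psi$ gives the locking range. Every lag with $Q'>0$ and $\beta|Q|<G$ is realized by a stable state for some mismatch.

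For $A\le A_c$ the stable lag rises to $90^\circ$ and locking ends there. For $A_c<A\le\pi/2$, a second stable state appears at $90^\circ$ when the mismatch reaches $\beta Q(\pi/2)/G$. It coexists with the state of small lag and moves out to $\pi-\psi_*$, which it reaches at the edge of the locking range.

{\it Frequency mismatch.} Let $\mu_1=\mu_2=\mu$, $\omega_1=1$ and $\omega_2=1+\Delta$. Let $A$ be the free amplitude, at which $G=\mu D$. For small $b$ and each $\psi$, the implicit function theorem solves Eq.~(\ref{lock}) for $A_1,A_2,\Delta$. To first order the amplitudes are $A\mp\beta Q/|\partial_A(G-\mu D)|$, and
\begin{equation}
\Delta=\frac{2\beta\,|\partial_A\ln\Omega|}{|\partial_A(G-\mu D)|}\,Q(\psi)+O(b^2).
\label{freq}
\end{equation}
Both $\alpha_j$ are positive, so the same stable branches occur.

The simulations of Ref.~\cite{Source} used $\mu_1=0.1$, $\beta=0.01$ and a window of unit height on $0.21<\theta<0.31$. These values give $A\approx79^\circ$, which is above $A_c$. They also give $G\approx0.249$, $\max Q\approx2.58$, $|\partial_A\ln\Omega|\approx0.19$ and $|\partial_A(G-\mu D)|\approx0.52$. Evaluating the leading order formulas (\ref{damp}) and (\ref{freq}), with no fitted parameter, we obtain:
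\begin{center}
\begin{tabular}{lcc}
\hline
 & Formula & Ref.~\cite{Source}\\
\hline
Largest $(\mu_2-\mu_1)/\mu_1$ & $23\%$ & $26$--$27\%$\\
Largest $\Delta$ & $1.9\%$ & $2.3$--$2.4\%$\\
Largest lag under detuning & $132^\circ$ & $\approx140^\circ$\\
\hline
\end{tabular}
\end{center}
We have not bounded the remainders at these finite parameter values. The agreement suggests that the near anti-phase states seen in those simulations lie on the second branch of Theorem~\ref{t2}.

\section{Results for Small Swings}
\label{small}

A different mechanism acts when the squared amplitude is comparable to $\beta$. Set $\omega_1=\omega_2=1$. In Eq.~(\ref{eom}), replace $\beta$ by $\epsilon\beta$ and $w(\theta)$ by $\epsilon w(\theta/\sqrt\epsilon)$, and put $\theta_j=\sqrt\epsilon\,x_j$. Then
\[
\ddot x_j+x_j=\epsilon\Big[\frac{x_j^3}{6}-\mu_jx_j^2\dot x_j+f-\beta(x_1+x_2)\Big]+O(\epsilon^2),
\]
with $f=f(x_j,\dot x_j)$. Write $x_j=r_j\sin\phi_j$, $\dot x_j=r_j\cos\phi_j$, $\kappa=\beta/2$ and $\rho=r_1r_2$. Averaging gives, in the slow time $\epsilon t$,
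\begin{align}
\dot r_1&=g_1(r_1)-\kappa r_2\sin\psi,\nonumber\\
\dot r_2&=g_2(r_2)+\kappa r_1\sin\psi,\label{slow}\\
\dot\psi&=\frac{r_1^2-r_2^2}{\rho}\,\big[h(\rho)+\kappa\cos\psi\big],\nonumber
\end{align}
where
\begin{gather*}
g_j=\frac{u(r)}{r}-\frac{\mu_jr^3}{8},\quad u=\frac1\pi\int w(x)\sqrt{r^2-x^2}\,dx,\\
h(\rho)=\frac{\rho}{16}-\frac e\rho,\qquad e=\frac1\pi\int x\,w(x)\,dx .
\end{gather*}
With linear damping and point impulses, these equations appear in Refs.~\cite{GNS,Coulomb}. The factorization of $\dot\psi$ separates locked states of equal and unequal amplitude. Such families are familiar for coupled limit cycles and for resonators with gain and loss \cite{AEK,Hassan}.

The function $h$ is increasing and equals $\kappa$ at
\begin{equation}
\rho_c=4\beta+4\sqrt{\beta^2+e}.
\end{equation}
The free amplitude $R_j$ solves $\mu_j=8u(R_j)/R_j^4$. Define
\begin{equation}
L(R)=4u-Ru'=\frac1\pi\int w(x)\frac{3R^2-4x^2}{\sqrt{R^2-x^2}}\,dx .
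\label{L}
\end{equation}
For $R\ge\sqrt2\,\theta_+$ we have $(u/R^4)'=-L/R^5<0$. More damping therefore means a smaller free amplitude. The relaxation rate is $\gamma_j=-g_j'(R_j)=L(R_j)/R_j^2>0$.

\begin{theorem}\label{t3}
Suppose that $R_1^2>\rho_c$ and $\rho_c/R_1\ge\sqrt2\,\theta_+$. Let $\mu_*>\mu_1$ be the damping for which
\begin{equation}
R_1R_2=\rho_c .
\label{product}
\end{equation}

(i) For small $\epsilon$ and $\mu_2=\mu_1$, the in-phase state is stable and the anti-phase state is unstable. For small $\epsilon$ and $\mu_2=\mu_*$, there is a stable locked state with lag $\pi+O(\epsilon)$ and amplitudes $r_j=R_j+O(\epsilon)$.

(ii) Fix $\beta$, a value $R_1>\sqrt{8\beta}$, and a compact interval $I\subset(0,\infty)$ containing $R_1$ and $8\beta/R_1$ in its interior. Normalize $w$ so that metronome 1 has free amplitude $R_1$. Let $\mu_1$ be sufficiently large and $\mu_1\theta_+$ sufficiently small. Then, for all small $\epsilon$, almost every solution starting with $r_1,r_2\in I$ converges to the in-phase state if $\mu_2=\mu_1$, and to the anti-phase state of part (i) if $\mu_2=\mu_*$.
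\end{theorem}

The first assertion of (i) is known in closely related models \cite{Pantaleone,GNS} and serves as the baseline. In the limit taken in (ii), $\mu_*/\mu_1\to(R_1^2/8\beta)^3$. Choosing $R_1^2$ close to $8\beta$ shows that an arbitrarily small relative mismatch can reverse the outcome.

\begin{proof}
With $\phi_1$ as independent variable, the scaled system is periodic and in the standard form for averaging. For small $\epsilon$, each hyperbolic equilibrium of Eq.~(\ref{slow}) gives a locked state within $O(\epsilon)$, of the same stability type (Ref.~\cite{GH}, Theorem 4.1.1).

(i) Let $\mu_2=\mu_1$, and linearize at $r_1=r_2=R_1$ with $\psi=0$ or $\pi$. The perturbation of $r_1+r_2$ decays at rate $\gamma_1$. The block for $(r_2-r_1,\psi)$ has trace $-\gamma_1$ and determinant
\[
4\kappa\cos\psi\,\big[h(R_1^2)+\kappa\cos\psi\big].
\]
Since $h(R_1^2)>\kappa$, the in-phase state is a sink and the anti-phase state is a saddle.

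For $\mu_2=\mu_*$, the point $(R_1,R_2,\pi)$ is an equilibrium by Eq.~(\ref{product}). Its characteristic polynomial is
\[
\lambda(\lambda+\gamma_1)(\lambda+\gamma_2)+B\big[R_1^2(\lambda+\gamma_1)-R_2^2(\lambda+\gamma_2)\big],
\]
with $B=\kappa(R_1^2-R_2^2)h'(\rho_c)/\rho_c>0$. By the Routh--Hurwitz criterion it is a sink if
\begin{gather*}
\gamma_1R_1^2>\gamma_2R_2^2,\\
\gamma_1\gamma_2(\gamma_1+\gamma_2)+B(\gamma_2R_1^2-\gamma_1R_2^2)>0 .
\end{gather*}
The first inequality reads $L(R_1)>L(R_2)$. It holds because the kernel in Eq.~(\ref{L}) has $R$-derivative $R(3R^2-2x^2)/(R^2-x^2)^{3/2}>0$.

The second holds if $L/R^4$ is non-increasing. Put $y=x^2/R^2\le1/2$. The kernel divided by $R^4$ is positive, and its logarithmic derivative with respect to $\ln R^2$ is
\[
\frac{3}{3-4y}-2-\frac{1}{2(1-y)}=-\frac{(1-2y)(9-8y)}{2(3-4y)(1-y)}\le0 .
\]
This proves (i).

(ii) Let $\mu_1\to\infty$ and $\mu_1\theta_+\to0$. Then $e=O(\mu_1\theta_+)\to0$ and $\rho_c\to8\beta$, so the hypotheses of (i) hold. Rescale time by $\mu_1$. On $I^2\times S^1$, Eq.~(\ref{slow}) converges with all derivatives to
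\[
\frac{dr_j}{ds}=\frac18\big(R_1^3-m_jr_j^3\big),\qquad\frac{d\psi}{ds}=0,
\]
where $m_j=\lim\mu_j/\mu_1$.

This limit has a normally hyperbolic circle of equilibria. The circle attracts all of $I^2\times S^1$, and the flow enters this set transversally. By the persistence theorem for such manifolds \cite{Fenichel}, Eq.~(\ref{slow}) has a $C^2$-close invariant circle $r_j=r_j(\psi)$, and every orbit in $I^2\times S^1$ is asymptotic to an orbit on it. All equilibria in this set lie on the circle.

If $\mu_2=\mu_1$, then $\rho$ is close to $R_1^2$ on the circle, so $h(\rho)>\kappa$. An equilibrium must then have $r_1=r_2=r$ and $g_1(r)=\kappa r\sin\psi=-g_1(r)$. The only equilibria are the sink and the saddle found in (i).

If $\mu_2=\mu_*$, write the flow on the circle, in the time of Eq.~(\ref{slow}), as $\dot\psi=\Psi(\psi)$. The function $\Psi$ converges in $C^2$ to a positive multiple of $1+\cos\psi$. It is therefore positive outside a small neighbourhood of $\pi$ and strictly convex inside it. By (i), $\Psi(\pi)=0$ and $\Psi'(\pi)<0$. Hence $\Psi$ has exactly one other zero, which is simple and is a saddle of Eq.~(\ref{slow}).

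In both cases every averaged orbit converges to the sink or the saddle, and both unstable branches of the saddle lead to the sink. Now fix all parameters except $\epsilon$. By compactness, every averaged orbit enters a prescribed small neighbourhood of one of the two points within a bounded slow time. For small $\epsilon$ the true solution does too. Near the saddle, it either lies on the stable manifold of the corresponding periodic orbit, or leaves close to an unstable branch and follows it into the basin of the stable locked state. That stable manifold has measure zero.
\end{proof}

The sink, the saddle and the invariant circle survive small changes of all parameters. Equation~(\ref{product}) therefore need not be met exactly: for nearby dampings, almost every solution still converges to a state with lag close to $\pi$.

\section{Conclusions}
\label{concl}

We have shown that mismatch can stabilize motion on the anti-phase side in two ways, neither of which needs friction on the base. At finite amplitude, the harmonics of the energy exchange (\ref{Q}) produce stable lags beyond $90^\circ$ precisely above $A_c\approx64.8^\circ$. Equations~(\ref{damp}) and (\ref{freq}) give the lag and the locking range. At small amplitude, braking one metronome until $R_1R_2=\rho_c$ makes the frequency shift due to the base cancel the shift due to the unequal amplitudes. The result is a stable anti-phase state, which attracts almost all initial conditions in the regime of Theorem~\ref{t3}(ii).

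The theorems require weak coupling in absolute terms. They do not cover a coupling of order one, and we do not claim to have identified the mechanism in the large mass ratio experiment of Ref.~\cite{Source}. Its amplitudes, $20^\circ$--$30^\circ$, lie well below $A_c$. At finite amplitude we have not excluded coexisting unlocked motions. Nor does the leading order decide which of the two stable branches disappears last.

\section*{Appendix: Shape of the Energy Exchange Function}

We prove Theorem~\ref{t2}. Up to a positive factor, $Q=\sum_na_n\sin n\psi$ with
\[
a_n=n^5\prod_{j=1,2}\frac{\cosh\tau_j}{\cosh n\tau_j},\qquad a_1=1 .
\]
First let both amplitudes be at most $\pi/2$, so that $\tau_j\ge\pi/2$. For $n\ge5$,
\[
\frac{a_n}{a_3}\le(1+e^{-3\pi})^2\Big(\frac n3\Big)^5e^{-(n-3)\pi},
\]
where $e$ now denotes the base of natural logarithms. Multiply by $n^4$ and sum. The terms $n=5$ and $n=7$ are below $15.1$ and $0.6$, and the rest total less than $0.02$. Thus
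\begin{equation}
\sum_{n\ge5}n^4a_n<16\,a_3 .
\label{tail}
\end{equation}

Put $z=\cos^2\psi$. For odd $n$, $V_n(z)=\cos n\psi/\cos\psi$ is a polynomial of degree $(n-1)/2$, bounded by $n$ on $[0,1]$. Markov's inequality states that a polynomial $p$ of degree $d$ obeys $|p'|\le2d^2\max|p|$ on $[0,1]$. Hence $|V_n'|\le n^3/2$. Up to the same positive factor,
\[
Q'=U(z)\cos\psi,\qquad U=\sum_nna_nV_n .
\]
Since $V_1=1$ and $V_3=4z-3$, Eq.~(\ref{tail}) gives
\[
U'(z)>12a_3-8a_3>0 .
\]
Also $U(1)>0$. The sign pattern of $Q'$ is therefore decided by
\[
U(0)=\sum_n(-1)^{(n-1)/2}n^2a_n .
\]
It is that of (i) if $U(0)\ge0$, and that of (ii) if $U(0)<0$.

Next,
\[
-\frac{\partial\ln a_n}{\partial\tau_j}=n\tanh n\tau_j-\tanh\tau_j\in[0,n].
\]
For $n=3$ this is at least $2\tanh(\pi/2)>1.8$. Using Eq.~(\ref{tail}) again,
\[
\frac{\partial U(0)}{\partial\tau_j}>16.2\,a_3-\frac{16}{5}a_3>0 .
\]
So $U(0)$ strictly decreases with each amplitude. It tends to $1$ as the amplitudes tend to zero. At $A_1=A_2=\pi/2$,
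\[
a_3=243\,\frac{\cosh^2(\pi/2)}{\cosh^2(3\pi/2)}\in(0.49,0.50),
\]
and $U(0)<1-9a_3+16a_3/25<0$. This proves that Eq.~(\ref{Ac}) has a unique root in the stated range, and gives the sign patterns in (i) and (ii), for equal and unequal amplitudes.

The maxima in (ii) are equal because $Q(\pi-\psi)=Q(\psi)$. Since $a_3$ increases with amplitude, $a_3<1/2$ in this range. Thus $Q(\pi/2)$ is a positive multiple of a number exceeding $1-a_3(1+16/625)>0$.

To locate the root, put $q=e^{-2\tau}$. Equation~(\ref{Ac}) becomes
\[
(1+q)^2\big(3^7q^2-5^7q^4+\cdots\big)=1 .
\]
This gives $q\approx0.02111$, $\sin(A_c/2)\approx0.5355$ and $A_c\approx64.8^\circ$.

For (iii), let the amplitudes be equal. The range $A\le\pi/2$ is covered by (ii). For $A>\pi/2$ we have $a_3>1/3$, and so
\[
\int_0^{\pi/2}Q'(\psi)\,(\cos\psi-\cos3\psi)\,d\psi\ \propto\ 1-3a_3<0 .
\]
The weight equals $4\cos\psi\sin^2\psi\ge0$. Hence $Q'<0$ somewhere in $(0,\pi/2)$. As $Q'(\pi-\psi)=-Q'(\psi)$, it follows that $\psi_{\max}>\pi/2$.

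Finally, $\tau\to0$ as $A\to\pi$. For fixed $y$, the derivative $Q'(\tau y)$ is a positive multiple of the Riemann sum
\[
2\tau\sum_n(n\tau)^6\sech^2(n\tau)\cos(n\tau y),
\]
which converges to
\[
\Phi(y)=\int_0^\infty\xi^6\sech^2\xi\,\cos\xi y\,d\xi .
\]
This is the cosine transform of an even Schwartz function that vanishes at $\xi=0$. Therefore $\int_0^\infty\Phi\,dy=0$. Since $\Phi(0)>0$, there is $y_0>0$ with $\Phi(y_0)<0$. For small $\tau$ we then have $Q'(\pi-\tau y_0)>0$, so $\psi_{\max}\ge\pi-\tau y_0\to\pi$. \hfill$\square$

\end{document}
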